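# A formula for the maximal height of ternary cyclotomic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an odd prime $p$, let $M(p)$ be the largest absolute value of a coefficient of $\Phi_{pqr}$, over all primes $r>q>p$. We give an explicit formula for $M(p)$, valid for every $p$. Previously $M(p)$ was known for six primes. The main step is a rigidity theorem: a coefficient of absolute value greater than $3(p+1)/5$ can occur only if $qr\equiv\pm1$ or $\pm3\pmod p$. We deduce that $M(p)\le 2p/3-\sqrt{(p-9)/18}$ for $p>19$, and that the constant $18$ is best possible. This proves a conjecture of Juran, Moree, Riekert, Schmitz and Völlmecke in a sharp form.

## 1. Introduction

Let $A(n)$ be the largest absolute value of a coefficient of the cyclotomic polynomial $\Phi_n$. For an odd prime $p$ put
$$M(p)=\max\{A(pqr):\ p<q<r,\ q,r\text{ prime}\}.$$

### Previous results

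Bang [2] proved in 1895 that $M(p)\le p-1$. Beiter [3] conjectured that $M(p)\le (p+1)/2$, and Möller [12] proved that $M(p)\ge(p+1)/2$. Bachman [1] and Bzdęga [5] bounded $A(pqr)$ in terms of the inverses of $q$ and $r$ modulo $p$.

Gallot and Moree [8] disproved Beiter's conjecture for all $p\ge11$ and conjectured that $M(p)\le 2p/3$. Moree and Roşu [13] extended their construction. Zhao and Zhang proved that $M(7)=4$ in [14], and gave an argument for $M(p)\le 2p/3$ in [15]. Juran, Moree, Riekert, Schmitz and Völlmecke [10] turned that argument into a complete proof. In the other direction, Cobeli, Gallot, Moree and Zaharescu [6] proved that $M(p)>2p/3-3p^{3/4}\log p$ for all $p$, and that $M(p)>2p/3-c\sqrt p$ for some constant $c$ and infinitely many $p$.

The exact value of $M(p)$ was known only for $p=3,5,7,11,13,19$; see [2, 4, 14, 10]. Duda [7] showed that $M(p)$ is computable, but his procedure involves $\Phi_n$ with $n$ of size up to $O(p^{21})$. Finding a formula or an efficient algorithm for $M(p)$ is described in [10] as the biggest open problem in the theory of ternary cyclotomic polynomials. It is also conjectured there that $2p/3-M(p)\to\infty$. We settle both questions.

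### New results

For $N\in\{1,3\}$ let
$$\mathcal H_N(p)=\{(a,b)\in\mathbb Z^2:\ 1\le a\le b<p/2,\ \ Nab\equiv\pm1 \pmod p\},$$
and put
$$\mu_1(a,b)=\min\{a+b,\ p-b\},\qquad \mu_3(a,b)=\min\{a+\lceil p/3\rceil,\ p-b\}.$$

**Theorem 1.** *For every odd prime $p$,*
$$M(p)=\max\{\mu_N(a,b):\ N\in\{1,3\},\ (a,b)\in\mathcal H_N(p)\}.$$

Thus $M(p)$ can be computed with $O(p)$ inversions modulo $p$. Here are the values for $p<100$, with a maximizing choice of $N$ and $(a,b)$ for $p\le41$.

| $p$ | 3 | 5 | 7 | 11 | 13 | 17 | 19 | 23 | 29 | 31 | 37 | 41 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $M(p)$ | 2 | 3 | 4 | 7 | 8 | 10 | 12 | 14 | 18 | 19 | 22 | 26 |
| $N$ | 1 | 1 | 1 | 1 | 1 | 1 | 3 | 1 | 1 | 3 | 1 | 1 |
| $a,b$ | 1,1 | 2,2 | 2,3 | 3,4 | 5,5 | 5,7 | 5,5 | 5,9 | 8,11 | 8,9 | 8,14 | 11,15 |

| $p$ | 43 | 47 | 53 | 59 | 61 | 67 | 71 | 73 | 79 | 83 | 89 | 97 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
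| $M(p)$ | 26 | 29 | 33 | 37 | 38 | 42 | 44 | 46 | 49 | 52 | 57 | 62 |

Theorem 1 comes from a determination of all residue classes of $q$ and $r$ that allow large coefficients. Write $\|n\|$ for the distance from $n$ to the nearest multiple of $p$, and $q^{-1}$ for the inverse of $q$ modulo $p$.

**Theorem 2.**

(i) *Let $p<q<r$ be odd primes, and let $a\le b$ be the numbers $\|q^{-1}\|$, $\|r^{-1}\|$ in increasing order. If $A(pqr)>3(p+1)/5$, then $qr\equiv\pm N\pmod p$ with $N\in\{1,3\}$, and $A(pqr)\le\mu_N(a,b)$.*

(ii) *Let $(a,b)\in\mathcal H_N(p)$, and assume $a>p/6$ if $N=3$. For every sufficiently large prime $q$ with $\|q^{-1}\|\in\{a,b\}$, there are infinitely many primes $r$ with $qr\equiv\pm N\pmod p$ and $A(pqr)\ge\mu_N(a,b)$.*

The case $N=1$, $a+2b\ge p$ of (ii) is essentially the construction of Moree and Roşu [13].

**Theorem 3.** *For every prime $p\ge11$ other than $19$,*
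$$M(p)\le\frac{2p}3-\sqrt{\frac{p-9}{18}}.$$
*Moreover,*
$$\liminf_{p\to\infty}\frac{2p/3-M(p)}{\sqrt p}=\frac1{\sqrt{18}}.$$

Together with the table, this shows that $M(p)>2p/3-1$ exactly for $p=3,5,7,11,13,19$, as predicted in [10].

We also determine a density studied in [9, 10].

**Corollary 4.** *Let $p\ge47$, and let $\nu$ be the number of integers that occur as a coordinate of a maximizing pair in Theorem 1. The primes $q$ with $\max_{r>q}A(pqr)=M(p)$ have relative density $2\nu/(p-1)$.*

### Method

We write a coefficient as a sum over an arithmetic progression of $p$ points in a two-dimensional torus. A large coefficient forces many of these points into a small rectangle. If two of them have indices of equal parity, then the term halfway between them in the progression is their average plus a $2$-torsion point. We show that this produces many terms that lower the sum, unless a parity constraint holds throughout the rectangle. That constraint forces $qr\equiv\pm1,\pm3\pmod p$.

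The proofs of Theorems 1 and 2 use only Pick's theorem and Dirichlet's theorem on primes in progressions. In particular, they do not use the bound $M(p)\le 2p/3$. The sharpness statement in Theorem 3 uses a theorem of Maynard [11].

**Notation.** For real $y$, let $\langle y\rangle\in[0,p)$ be its residue modulo $p$, and let $y_+=\max(y,0)$. The bracket $[\mathcal S]$ is $1$ if the statement $\mathcal S$ holds and $0$ otherwise.

## 2. Configurations

Call real numbers $y_0,\dots,y_{p-1}$ a *progression with difference $\sigma$* if $y_t\equiv y_0+t\sigma\pmod p$ for all $t$.

Let $a,b$ be integers prime to $p$. A *configuration of type $(a,b)$* consists of a real number $J\in[0,p)$ and points $(x_t,w_t,z_t)\in[0,p)^3$, for $0\le t<p$, such that:

- the $x_t$ are integers forming a progression with difference $ab$ or $-ab$;
- the $w_t$ form a progression;
- $x_t+w_t+z_t\equiv J\pmod p$ for all $t$.

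The $z_t$ then also form a progression. The $x_t$ run through $0,\dots,p-1$, so a point is determined by its $x$-coordinate.

For a point $(x,w,z)$ and $i,j\in\{0,1\}$ put
$$h_{ij}=\frac{\langle x-ia-jb\rangle+\langle w+ia\rangle+\langle z+jb\rangle-J}{p}\in\{0,1,2\},$$
$$G=[h_{00}=0]-[h_{10}=0]-[h_{01}=0]+[h_{11}=0].$$
The *score* $S$ of the configuration is the sum of $G$ over its $p$ points.

**Proposition 2.1.**

(i) *Let $p<q<r$ be odd primes with $aq\equiv br\equiv1\pmod p$. Every coefficient of $\Phi_{pqr}$ is the score of a configuration of type $(a,b)$.*

(ii) *Let $S$ be the score of a configuration of type $(a,b)$. For every sufficiently large prime $q$ with $aq\equiv1\pmod p$, there are infinitely many primes $r$ with $br\equiv1\pmod p$ and $A(pqr)\ge|S|$.*

*Proof.* (i) We start from the standard formula for the coefficients; compare [1, 5]. By the Chinese remainder theorem, each integer $n$ determines unique numbers $x(n)\in\mathbb Z$, $w(n)\in\frac pq\mathbb Z$, $z(n)\in\frac pr\mathbb Z$, all in $[0,p)$, and an integer $H(n)$, such that
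$$x(n)+w(n)+z(n)=\frac n{qr}+pH(n).\tag{2.1}$$
The functions $x,w,z$ are additive modulo $p$. They depend only on $n$ modulo $p,q,r$ respectively, and $x(n)\equiv abn\pmod p$.

For $n<pqr$, the number of representations of $n$ as a nonnegative integer combination of $qr,pr,pq$ is $[H(n)=0]$. Also
$$\Phi_{pqr}(T)\equiv\frac{(1+T+\dots+T^{p-1})(1-T^q)(1-T^r)}{(1-T^{qr})(1-T^{pr})(1-T^{pq})}\pmod{T^{pqr}}.$$
So for $0\le m<pqr$ the coefficient of $T^m$ is
$$\sum_{n=m-p+1}^{m}\ \sum_{i,j\in\{0,1\}}(-1)^{i+j}\,[H(n-ir-jq)=0].\tag{2.2}$$

Put $J=m/(qr)$. For $n=m-p+1+t$ put
$$\varepsilon_t=\frac{m-n}{qr}\in\Big[0,\frac1r\Big),\qquad (x_t,w_t,z_t)=(x(n),\,w(n),\,z(n)+\varepsilon_t).$$
This is a configuration of type $(a,b)$. From (2.1),
$$w(n-r)\equiv w(n)+a-\frac1q,\qquad z(n-q)\equiv z(n)+b-\frac1r\pmod p.$$
We always have $w(\cdot)\le p-p/q$ and $z(\cdot)\le p-p/r$. Hence, with $n'=n-ir-jq$,
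$$\langle x_t-ia-jb\rangle=x(n'),\quad \langle w_t+ia\rangle=w(n')+\frac iq,\quad \langle z_t+jb\rangle=z(n')+\frac jr+\varepsilon_t .$$
Adding these gives $h_{ij}=H(n')$. Thus the score equals (2.2).

(ii) Reversing the order of the points if necessary, assume that the $x_t$ have difference $ab$. Adding a small $\varepsilon>0$ to all $w_t$ and $z_t$, and $2\varepsilon$ to $J$, changes no $h_{ij}$. So we may assume that $0<J<p$ and that no $w_t$ or $z_t$ is an integer. Then every configuration of type $(a,b)$ with the same $x_t$, and with sufficiently close values of $J$ and the $w_t$, has score $S$.

Let $\sigma$ be the difference of the $w_t$. Given $q$, choose an integer $k$ with $q\nmid k$ and $|pk/q-\sigma|\le p/q$. By Dirichlet's theorem there are infinitely many primes $r>q$ with $br\equiv1\pmod p$ and $kpr\equiv1\pmod q$. For these, $w(1)\equiv pk/q\pmod p$.

Choose $n_0$ with $x(n_0)=x_0$ and $|w(n_0)-w_0|\le p/q$. These are conditions on $n_0$ modulo $pq$, so we can also require $|n_0-Jqr|\le pq$. For large $q$, the integer $m=n_0+p-1$ lies in $[0,pqr)$. The configuration attached to $m$ in (i) has the given $x_t$. Its $J$ is within $2p/q$ of the given one, and its $w_t$ are within $p^2/q$ of the given ones modulo $p$. For large $q$ its score is therefore $S$. ∎

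**Symmetries.** Exchanging $w$ and $z$ turns type $(a,b)$ into type $(b,a)$ and preserves $S$. Replacing each point by $(\langle x-a\rangle,\langle w+a\rangle,z)$ gives a configuration of type $(-a,b)$ in which $h_{0j}$ and $h_{1j}$ are exchanged, so its score is $-S$. To study $|S|$ we may therefore assume from now on that
$$1\le a\le b\le P:=\frac{p-1}2 .$$

## 3. The score as a count

Put
$$L=a+b,\qquad \ell=\min(L,\,p-L).$$
Note that $\ell\le P$ and $\ell\le p-2a$. For a point $(x,w,z)$ put
$$h=h_{00},\qquad \alpha=[w\ge p-a],\qquad \beta=[z\ge p-b].$$
Then
$$h_{10}=h+[x<a]-\alpha,\qquad h_{01}=h+[x<b]-\beta,\qquad h_{11}=h+[x<L]-\alpha-\beta .$$

**Lemma 3.1.** *The value of $G$ is given by the following table.*

| range of $x$ | $G$ | possible values |
|---|---|---|
| $I_1=[0,a)$ | $1+\alpha\beta-h$ | $1,\ 0$ |
| $I_2=[a,b)$ | $-\alpha(1-\beta)$ | $0,\ -1$ |
| $I_3=[b,L)$ | $h-1-\max(\alpha,\beta)$ | $0,\ -1$ |
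| $I_4=[L,p)$ | $\alpha\beta$ | $1,\ 0$ |

*Proof.* The polynomial $f(k)=(k-1)(k-2)/2$ equals $[k=0]$ on $\{0,1,2\}$, and $f(k+1)-f(k)=k-1$. With $i=h_{10}-h$ and $j=h_{01}-h$ we have
$$G=ij+f(h_{11})-f(h+i+j).$$
On $I_1,I_2,I_3,I_4$ the difference $h_{11}-(h+i+j)$ is $-1,0,1,0$ respectively. This gives the formulas.

For the possible values, recall that all $h_{ij}$ lie in $\{0,1,2\}$. On $I_1$, if $\alpha\beta=1$ then $h_{11}=h-1$, so $h\ge1$. Otherwise $h_{10}$ or $h_{01}$ equals $h+1$, so $h\le1$. On $I_3$, if $\max(\alpha,\beta)=1$ then $h_{10}$ or $h_{01}$ equals $h-1$, so $h\ge1$. Otherwise $h_{11}=h+1$, so $h\le1$. ∎

Call a point with $x<L$ *defective* if $G$ takes the smaller of its two possible values there, and let $D$ be the number of defective points. Call a point a *corner point* if $\alpha=\beta=1$. Let $X$ be the set of $x\in I_4$ that belong to corner points; we identify these $x$ with their points. Lemma 3.1 says that
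$$S=a+|X|-D.\tag{3.1}$$

At a corner point, $p-w\in(0,a]$, $p-z\in(0,b]$, and $x\equiv J+(p-w)+(p-z)\pmod p$. Therefore
$$\text{there are at most } L \text{ corner points.}\tag{3.2}$$
On $X$ we have $h_{11}=h-2$, so $h=2$. That is,
$$x=J+(p-w)+(p-z)\qquad(x\in X).\tag{3.3}$$
Thus $X\subset(J,J+L]\cap[L,p)$, and so **$X$ is contained in a set of $\ell$ consecutive integers**. Since $0\le D\le L$, we recover bounds of Bachman and Bzdęga:
$$-b\le S\le a+|X|\le a+\ell\le p-b.\tag{3.4}$$

## 4. The midpoint argument

Call two points of $X$ a *mixed pair* if their indices $t$ have the same parity and their $x$-coordinates have opposite parity.

**Proposition 4.1.** *If $X$ contains a mixed pair, then $S\le3(p+1)/5$.*

*Proof.* The *midpoint* of a mixed pair with indices $t,t'$ is the point of the configuration with index $s=(t+t')/2$. Let $m$ be the number of distinct midpoints.

**Step 1: most midpoints are defective.** For each midpoint fix a mixed pair that produces it, and let $\bar x,\bar w,\bar z$ be the averages of the coordinates of that pair. The number $\xi=\bar x-p/2$ is an integer. Since $2x_s\equiv2\bar x\pmod p$, we have $x_s\equiv\xi\pmod p$. In particular, distinct midpoints have distinct $\xi$.

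We have $L+\frac12\le\bar x\le p-\frac32$, so $L-P\le\xi\le P-1$. Any two values of $\xi$ differ by less than $\ell\le L$, so values $\xi<0$ and $\xi\ge L$ cannot both occur. Hence all but at most $(P-L)_+$ midpoints satisfy $0\le\xi<L$.

Consider such a midpoint, so that $x_s=\bar x-p/2$. Since $2w_s\equiv2\bar w\pmod p$ and $p/2<p-a\le\bar w<p$, we have $w_s\in\{\bar w,\bar w-p/2\}$. Likewise $z_s\in\{\bar z,\bar z-p/2\}$. By (3.3), $\bar x+\bar w+\bar z=J+2p$. The congruence $x_s+w_s+z_s\equiv J\pmod p$ therefore leaves two possibilities:
$$(w_s,z_s)=(\bar w,\ \bar z-p/2)\qquad\text{or}\qquad (w_s,z_s)=(\bar w-p/2,\ \bar z).$$
In both cases $h=1$. In the first, $(\alpha,\beta)=(1,0)$, and in the second, $(\alpha,\beta)=(0,1)$. By Lemma 3.1 the midpoint is defective, unless the second case holds and $x_s\in I_2$.

Since $I_2$ contains $b-a$ integers, (3.1) gives
$$S\le b+(P-L)_++|X|-m.\tag{4.1}$$
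If $w_s=\bar w$ for all mixed pairs, we get the stronger bound
$$S\le a+(P-L)_++|X|-m.\tag{4.2}$$

**Step 2: there are many midpoints.** For $i,j\in\{0,1\}$, let $T_{ij}$ be the set of indices $t$ of points of $X$ with $x_t\equiv i$ and $t\equiv j\pmod2$. By hypothesis there is a $j$ for which $T_{0j}$ and $T_{1j}$ are both nonempty. For any such $j$,
$$m\ge|T_{0j}+T_{1j}|\ge|T_{0j}|+|T_{1j}|-1.\tag{4.3}$$

If all four sets are nonempty, choose $j$ so that $|T_{0j}|+|T_{1j}|\ge|X|/2$. Otherwise, the points of $X$ with $t\not\equiv j\pmod 2$ all have the same parity of $x$. At most $\lceil\ell/2\rceil$ elements of $X$ have that parity, and at least one of them has $t\equiv j\pmod 2$.

In either case at most $\lfloor\ell/2\rfloor$ points of $X$ have $t\not\equiv j\pmod 2$. Hence
$$|X|-m\le\lfloor\ell/2\rfloor+1.\tag{4.4}$$

**Step 3: Pick's theorem.** Let $\sigma$ be the difference of the $w_t$. The set
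$$Y=\{(t,w_t):x_t\in X\}$$
lies in the rectangle $[0,p-1]\times[p-a,p)$. It also lies in
$$\Gamma=\{(t,\ w_0+t\sigma+kp):t,k\in\mathbb Z\},$$
which is a translate of a lattice of covolume $p$.

*Suppose that $Y$ lies on a line.* The points of $\Gamma$ on this line form an arithmetic progression. Let $d\ge1$ be the difference of its first coordinates.

If $d$ is even, all indices of points of $X$ have the same parity. Then $m\ge|X|-1$ by (4.3), and (4.1) gives $S\le\max(b,P-a)+1\le P+1$.

If $d$ is odd, the two points of a mixed pair are an even number of steps apart on the line. Their average then belongs to $\Gamma$, so $w_s=\bar w$. By (4.2) and (4.4),
$$S\le a+(P-L)_++\lfloor\ell/2\rfloor+1\le P+1.$$
For the last inequality, use $\lfloor\ell/2\rfloor\le P-a$ if $L\ge P$, and $\lfloor\ell/2\rfloor\le b$ if $L<P$.

So in the collinear case $S\le(p+1)/2$.

*Suppose that $Y$ does not lie on a line.* Its convex hull is a polygon with vertices in $\Gamma$ and area less than $pa$. By Pick's theorem the area is at least $p(|X|/2-1)$. Hence $|X|\le2a+1$, and
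$$S\le3a+1.\tag{4.5}$$
Next, $b+(P-L)_+=\max(L,P)-a\le p-\ell-a$. So (4.1) and (4.4) give
$$2S\le2p+2-2a-\ell .$$
Adding $S\le a+\ell$ yields $3S\le2p+2-a$. Three times this inequality, added to (4.5), gives $10S\le6p+7$. Since $10S$ is even, $10S\le6p+6$. ∎

## 5. Proof of Theorem 2(i)

Take a configuration with $|S|>3(p+1)/5$. By (3.4), $S$ is positive. Let $N$ be the unique odd integer with $0<N<p$ and $Nab\equiv\pm1\pmod p$. By Section 2, it suffices to prove that $N\in\{1,3\}$ and $S\le\mu_N(a,b)$.

Reversing the order of the points if necessary, we may assume that
$$t\equiv N(x_t-x_0)\pmod p.\tag{5.1}$$

We first note that
$$3|X|>2\ell+2.\tag{5.2}$$
Otherwise, using $a\le(p-\ell)/2$ and $\ell\le P$, we would have
$$S\le\frac{p-\ell}2+\frac{2\ell+2}3\le\frac{7(p+1)}{12}<\frac{3(p+1)}5 .$$
In particular $|X|>(\ell+1)/2$, so $X$ contains two consecutive integers.

**Lemma 5.1.** *Let $y$ be a real affine function of slope $\theta$, and let $0<|\theta|\le\lambda\le\Lambda/2$. If $y(X)\subset[0,\lambda)+\Lambda\mathbb Z$, then $y(X)$ lies in a single interval $[k\Lambda,k\Lambda+\lambda)$.*

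*Proof.* Let $n=\lfloor\lambda/|\theta|\rfloor\ge1$. Each of the intervals contains at most $n+1$ elements of $y(\mathbb Z)$, and each gap between consecutive intervals contains at least $n$. Suppose that $g\ge1$ gaps lie between the extreme elements of $y(X)$. Then $\ell-|X|\ge gn$, and
$$|X|\le(g+1)(n+1)\le2gn+2\le2(\ell-|X|)+2.$$
This contradicts (5.2). ∎

### Only $N=1$ and $N=3$ are possible

By Proposition 4.1, any two points of $X$ with $x$-coordinates of opposite parity have indices of opposite parity. Both parities of $x$ occur in $X$, so $t-x$ has constant parity on $X$. Since $N$ is odd, this and (5.1) give an integer $C$ such that
$$t\equiv Nx+C\pmod{2p}\qquad\text{on }X.$$
Apply Lemma 5.1 with $y(x)=Nx+C$, $\lambda=p$ and $\Lambda=2p$. After changing $C$ by a multiple of $2p$, we obtain
$$t=Nx+C\qquad\text{on }X.\tag{5.3}$$
Hence $N(|X|-1)\le p-1$, that is, $|X|\le\lceil p/N\rceil$. By (3.4),
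$$S\le\min\{a+\lceil p/N\rceil,\ p-b\}.\tag{5.4}$$

If $N\ge5$, adding the two bounds gives $2S\le p+(p+4)/5$, so $S\le(3p+2)/5$. This is a contradiction. If $N=3$, then (5.4) is the required bound. If $N=1$, it remains to show that $S\le L$.

### The case $N=1$

Suppose that $S>L$. Then $|X|\ge b+1$.

For each point put $\tilde x=t-C$. By (5.1) and (5.3), we have $\tilde x\equiv x\pmod p$ at every point, and $\tilde x=x$ on $X$. The $\tilde x$ fill a set of $p$ consecutive integers containing $X$. So if $x<L$, then $\tilde x$ is $x$ or $x+p$.

Let $u$ be the real affine function of $\tilde x$ that equals $p-w$ at two chosen consecutive elements of $X$. Its slope $\theta$ satisfies $|\theta|<a$. Put $v=\tilde x-J-u$. Since the $w_t$ form a progression, at every point
$$u\equiv-w,\qquad v\equiv-z\pmod p.$$

We claim that $u=p-w$ on all of $X$. This is clear if $\theta=0$. Otherwise it follows from Lemma 5.1 with $y=a-u$, $\lambda=a$ and $\Lambda=p$. By (3.3), also $v=p-z$ on $X$.

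Thus $u\in(0,a]$ and $v\in(0,b]$ on $X$. As $X$ has two elements at distance at least $b$, we get $|\theta|<1$ and $|1-\theta|<1$. So $0<\theta<1$, and both $u$ and $v$ are increasing.

**Claim.** *If $x\in I_1$ and $G(x)+G(x+b)=1$, then $x$ or $x+b$ is a corner point.*

Suppose that neither is. By Lemma 3.1, $G(x)=1$ and $G(x+b)=0$, and $h=0$ at $x$.

If $\tilde x=x+p$, then $\tilde x$ lies to the right of $X$, so $u,v>0$ there. Hence $u\ge p-w$ and $v\ge p-z$. Now $x+p=J+u+v$ gives $x+w+z\ge J+p$, contradicting $h=0$.

So $\tilde x=x$. Since $x<x+b<\min X$, the point $x+b$ is also equal to its own lift, and it lies to the left of $X$. There $u\le a$ and $v\le b$. The largest number that is at most $a$ and congruent to $-w$ is $p\alpha-w$. So at $x+b$ we have $u\le p\alpha-w$, and similarly $v\le p\beta-z$. Substituting in $x+b=J+u+v$ gives $h\le\alpha+\beta=\max(\alpha,\beta)$ at this point. By Lemma 3.1, $G(x+b)=-1$. This contradiction proves the claim.

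Now $G\le0$ on $I_2$, and $G(x)+G(x+b)\le1$ for $x\in I_1$. Hence
$$S\le|X|+\sum_{x\in I_1}\big(G(x)+G(x+b)\big),$$
and by the claim the right side is at most the number of corner points. By (3.2), $S\le L$, contrary to our assumption. This proves Theorem 2(i). ∎

## 6. Proof of Theorem 2(ii)

By Section 2, it suffices to construct a configuration of type $(a,b)$ with $S\ge\mu_N(a,b)$. In both constructions we specify integers $\tilde x$ and put $x=\langle\tilde x\rangle$.

### The case $N=1$

Put $J=p-b-1$. For $0\le t<p$ put
$$\tilde x=L+t,\qquad u=\frac aL(\tilde x-J),\qquad v=\frac bL(\tilde x-J),\qquad w=\langle-u\rangle,\qquad z=\langle-v\rangle .$$
This is a configuration of type $(a,b)$, because $ab\equiv\pm1\pmod p$.

Every point with $p-b\le\tilde x<p+a$ has $1\le\tilde x-J\le L$, so it is a corner point. Every point with $\tilde x\ge p+a$ has $a<u<2a$ and $b<v<2b$, so $\alpha=\beta=0$ there.

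The points with $x<L$ have $\tilde x=x+p$, $w=p-u$ and $z=p-v$, and so $h=1$. By Lemma 3.1, none of them is defective. Also $|X|\ge\min(b,p-L)$. By (3.1), $S\ge\mu_1(a,b)$.

### The case $N=3$

Here $p\ge5$ and $p/6<a\le b<p/2$. Let $\kappa=\lfloor p/3\rfloor$, so that $p\in\{3\kappa+1,3\kappa+2\}$. Put
$$x_0=\begin{cases}\kappa+b&\text{if }b\le\kappa,\\ p-1-\kappa&\text{if }a\le\kappa<b,\\ \kappa+a&\text{if }\kappa<a.\end{cases}$$
In each case
$$\kappa+a\le x_0\le\kappa+b,\tag{6.1}$$
and one of the intervals $[x_0,x_0+\kappa]$ and $[L,p-1]$ contains the other.

Let $\tilde x$ run from $x_0$ to $x_0+p-1$, and write
$$3(\tilde x-x_0)=t+kp,\qquad 0\le t<p,\quad k\in\{0,1,2\}.$$
Each $t$ occurs exactly once, and the $x_t$ form a progression with difference $3^{-1}\equiv\pm ab\pmod p$. Put
$$U=\Big(a-\frac p3\Big)_++\frac{t+1}6,\qquad V=\Big(b-\frac p3\Big)_++\frac{t+1}6 .$$
Since $p/6<a,b<p/2$, we have
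$$\Big(a-\frac p3\Big)_+<U<\min\Big(a,\frac p3\Big),\qquad \Big(b-\frac p3\Big)_+<V<\min\Big(b,\frac p3\Big).\tag{6.2}$$
Finally put
$$J=x_0-\frac13-\Big(a-\frac p3\Big)_+-\Big(b-\frac p3\Big)_+,\qquad w=\Big\langle\frac{kp}3-U\Big\rangle,\qquad z=\Big\langle\frac{kp}3-V\Big\rangle .$$

By (6.1), $0<J<p$. We have $\tilde x=J+U+V+kp/3$, so $x+w+z\equiv J\pmod p$. Since $k\equiv-pt\pmod3$, the $w_t$ form a progression. So this is a configuration of type $(a,b)$. From (6.2) we read off the following values.

| $k$ | $(w,z)$ | $\alpha=\beta$ | $\tilde x+w+z$ |
|---|---|---|---|
| 0 | $(p-U,\ p-V)$ | 1 | $J+2p$ |
| 1 | $(p/3-U,\ p/3-V)$ | 0 | $J+p$ |
| 2 | $(2p/3-U,\ 2p/3-V)$ | 0 | $J+2p$ |

We use (6.1) and Lemma 3.1 to check that no point is defective.

- If $x\in I_1$, then $\tilde x=x+p$ and $\tilde x-x_0\le p-1-\kappa<2p/3$. So either $k=0$ and $h=1$, or $k=1$ and $h=0$. In both cases $G=1$.
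- If $x\in I_2$, then $G=0$ because $\alpha=\beta$.
- If $x\in I_3$ and $x\ge x_0$, then $\tilde x=x$ and $\tilde x-x_0\le b-1-\kappa<p/3$. So $k=0$, $h=2$ and $G=0$.
- If $x\in I_3$ and $x<x_0$, then $\tilde x=x+p$ and $\tilde x-x_0\ge p-\kappa>2p/3$. So $k=2$, $h=1$ and $G=0$.

The corner points are those with $x_0\le\tilde x\le x_0+\kappa$. Hence $|X|\ge\min(\kappa+1,p-L)$, and (3.1) gives $S\ge\mu_3(a,b)$. ∎

## 7. Proofs of Theorem 1 and Corollary 4

Let $F(p)$ be the right side of the formula in Theorem 1.

**Lemma 7.1.** *For every odd prime $p$ we have $F(p)\ge\lfloor3(p+1)/5\rfloor$. For $p\ge47$ we have $F(p)>3(p+1)/5$.*

*Proof.* For $p\le31$, the pairs in the first table of Section 1 give exactly $\lfloor3(p+1)/5\rfloor$.

Let $p\ge37$. We use explicit pairs of a kind that also appears in [8]. Choose a sign and $e\in\{\pm1,\pm3\}$ so that
$$a'=\frac{p\pm8}3,\qquad b'=\frac{3p+e}8$$
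are integers. Both lie in $(0,p/2)$, and $3a'b'\equiv\pm e\pmod p$. After ordering, they form a pair in $\mathcal H_1(p)$ if $|e|=3$, and in $\mathcal H_3(p)$ if $|e|=1$. Since $|a'-p/3|=8/3$ and $p/3<b'\le(3p+3)/8$, in either case
$$F(p)\ge\min\Big\{\frac{2p-8}3,\ \frac{5p-3}8\Big\}.$$
This exceeds $3(p+1)/5-1$ for $p\ge37$, and it exceeds $3(p+1)/5$ for $p\ge53$. For $p=47$, the pair $(13,18)\in\mathcal H_1(47)$ gives $29>144/5$. ∎

*Proof of Theorem 1.* By Theorem 2(i) and Lemma 7.1,
$$M(p)\le\max\{F(p),\ \lfloor3(p+1)/5\rfloor\}=F(p).$$

For the reverse inequality, suppose that $(a,b)\in\mathcal H_3(p)$ and $a\le p/6$. Then $p\ge5$ and
$$\mu_3(a,b)\le\frac{p+1}2=\mu_1(2,P),$$
where $(2,P)\in\mathcal H_1(p)$. So $F(p)$ is attained at a pair to which Theorem 2(ii) applies. Hence $M(p)\ge F(p)$. ∎

*Proof of Corollary 4.* For $p\ge47$ we have $M(p)>3(p+1)/5$. By the preceding paragraph, Theorem 2(ii) applies to every maximizing pair. By the two parts of Theorem 2, a sufficiently large prime $q$ satisfies $\max_{r>q}A(pqr)=M(p)$ if and only if $\|q^{-1}\|$ is a coordinate of a maximizing pair. This describes $2\nu$ of the $p-1$ reduced residue classes modulo $p$. ∎

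## 8. Proof of Theorem 3

Put $E=2p-3M(p)$.

### The upper bound

We must show that $E\ge\sqrt{(p-9)/2}$. For $11\le p\le31$, $p\ne19$, this follows from the table. Let $p\ge37$, let $(a,b)\in\mathcal H_N(p)$ be a maximizing pair, and put
$$\xi=3a-p,\qquad\eta=3b-p.$$
Then $\xi\eta\equiv\pm9/N\pmod p$. The integer $9/N$ is divisible by $3$, but $\xi\eta$ is not. Therefore
$$|\xi\eta|\ge p-9/N.$$
From $M(p)\le p-b$ we get $\xi\le\eta\le E$.

If $N=1$, then $M(p)\le a+b$ gives $\xi+\eta\ge-E$. It follows that $E\ge0$, $|\eta|\le E$ and $|\xi|\le2E$. Hence $2E^2\ge p-9$.

If $N=3$, then $M(p)\le a+(p+2)/3$ gives $\xi\ge-E-2$. So $|\xi|,|\eta|\le E+2$, and
$$E\ge\sqrt{p-3}-2\ge\sqrt{(p-9)/2}.$$
The last inequality holds because $\sqrt{p-3}\ge4+\sqrt2$.

### Sharpness

Suppose that
$$p=9+k\eta,\qquad p\equiv2,\quad \eta\equiv1\pmod3,\tag{8.1}$$
with $k,\eta$ positive integers. Then $k\equiv2\pmod3$, and the pair $\big((p-k)/3,\ (p+\eta)/3\big)$ belongs to $\mathcal H_1(p)$. Hence
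$$E\le\max(\eta,\ k-\eta).\tag{8.2}$$
In particular, the upper bound of Theorem 3 is an equality whenever $k=2\eta$, for example for $p=11,41,107,347$.

It remains to find, for each small $\varepsilon>0$, infinitely many primes of the form (8.1) with $k/\eta=2+O(\varepsilon)$. We use the following result, in which $\pi(y;d,c)$ counts the primes up to $y$ that are congruent to $c$ modulo $d$.

**Theorem (Maynard [11, Theorem 1.1]).** *Let $C$ be a sufficiently large absolute constant and let $\delta>0$. If $Q_1\le y^{1/10-3\delta}(\log y)^{-C}$ and $Q_2\le y^{2/5+4\delta}(\log y)^C$, then*
$$\sum_{Q_1\le d_1\le2Q_1}\ \sum_{Q_2\le d_2\le2Q_2}\ \max_{(c,d_1d_2)=1}\Big|\pi(y;d_1d_2,c)-\frac{\pi(y)}{\varphi(d_1d_2)}\Big|\ll_C\delta\,\pi(y)+\frac{y(\log\log y)^2}{(\log y)^2}.$$

Fix $\varepsilon$, take $\delta$ small in terms of $\varepsilon$, and let $y$ be large. Put
$$Q_1=y^{1/10-3\delta}(\log y)^{-C},\qquad Q_2=\frac{3\sqrt{y/2}}{Q_1}.$$
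The hypotheses of the theorem hold both for $y$ and for $(1+\varepsilon)y$.

Consider the pairs $(d_1,d_2)$ with $Q_i\le d_i\le(1+\varepsilon)Q_i$, $d_1\equiv3\pmod9$ and $d_2\equiv1\pmod3$. For each of them $d_1d_2=3\eta$ with $\eta\equiv1\pmod3$. The conditions $c\equiv9\pmod\eta$ and $c\equiv2\pmod3$ then define a reduced residue class modulo $d_1d_2$.

The sum of $1/\varphi(d_1d_2)$ over these pairs is $\gg\varepsilon^2$. So the number of primes of $(y,(1+\varepsilon)y]$ in the corresponding class, summed over the pairs, is at least
$$\big(c_0\varepsilon^3-O(\delta)-o(1)\big)\pi(y)$$
for an absolute constant $c_0>0$. This is positive.

Thus for all large $y$ there is a prime $p\in(y,(1+\varepsilon)y]$ of the form (8.1) with $\eta=(1+O(\varepsilon))\sqrt{p/2}$, and hence $k=(2+O(\varepsilon))\eta$. By (8.2),
$$\frac{2p}3-M(p)=\frac E3\le(1+O(\varepsilon))\sqrt{\frac p{18}}.$$
Letting $\varepsilon\to0$ completes the proof. ∎

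**Remark.** We have not improved the exponent $3/4$ in the lower bound of [6] that holds for all $p$. By Theorem 1, that exponent now depends only on how closely the modular hyperbolas $ab\equiv\pm1$ and $3ab\equiv\pm1\pmod p$ approach the point $(p/3,p/3)$.
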